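\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Sph{\mathbb{S}}
\def\eps{\varepsilon}\def\cA{\mathcal{A}}\def\cW{\mathcal{W}}\def\cG{\mathcal{G}}
\def\ab{\mathrm{ab}}\def\GL{\operatorname{GL}}\def\tr{\operatorname{tr}}

\begin{document}

\title[The probability of fibering]{The probability that a random group\\ of deficiency one fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lowest terms of the Fox matrix of a random presentation with $n$ generators and $n-1$ relators. We show that the probability that the group is free-by-cyclic converges to a number strictly between $0$ and $1$. For $n=2$ this settles a problem of Dunfield and D.~Thurston, and we place the limit between $0.901$ and $0.932$. We also prove, for all $n$, their conjecture that the probability tends to $1$ when the relators are drawn from the commutator subgroup.
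\end{abstract}
\maketitle

\section{Summary of results}

Let $F$ be the free group on $x_1,\dots,x_n$, where $n\geq 2$. A \emph{random presentation of deficiency one and length $\ell$} is a presentation
\[ \pi=\langle x_1,\dots,x_n\,|\,r_1,\dots,r_{n-1}\rangle \]
whose relators are chosen independently and uniformly among the cyclically reduced words of length $\ell$. We write $G_\pi$ for the resulting group. A group \emph{fibers} if it maps onto $\Z$ with finitely generated kernel. With probability tending to one $\pi$ is a small cancellation presentation, and then such a kernel is free \cite[Section~2.2]{KKW22}.

How likely is $G_\pi$ to fiber? For $n=2$, Dunfield and D.~Thurston \cite[Theorem~6.1]{DT06} proved that the probability lies between $0.0006$ and $0.975$ for large $\ell$. Their experiments suggested a limit of about $0.94$, but they could not prove convergence. For general $n$, Kielak, Kropholler and Wilkes \cite{KKW22} showed that the probability is bounded away from zero. Recently Donoso-Echenique and Silva \cite{DS26} proved that, with probability tending to one, some finite index subgroup of $G_\pi$ fibers. Our first result answers the question for $G_\pi$ itself. Here $\Sph$ is the unit sphere in $\operatorname{Hom}(F,\R)=\R^n$, with its rotation-invariant probability measure.

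\begin{theorem}\label{thm1}
For every $n\geq 2$ there is a measurable function $P_n$ on $\Sph$, with $0<P_n<1$ almost everywhere, such that
\[ \lim_{\ell\to\infty}\Pr(G_\pi\mbox{ fibers})\;=\;p_n:=\int_{\Sph}P_n(\phi)^2\,d\phi. \]
\end{theorem}

The starting point is the method of Friedl and Tillmann \cite{FT15}. They view the Fox derivative of a relator in two generators as a walk in the plane, and they mark an extreme point of the walk if it is visited only once. The marked points are exactly those at which the derivative is invertible over a Novikov ring. This recovers Brown's description \cite{Br87} of the Bieri--Neumann--Strebel invariant $\Sigma(G)$. We apply the method as follows.
\begin{enumerate}
\item The relators trace out walks in $\Z^n$. Their endpoints span a hyperplane whose unit normal $\phi$ is asymptotically uniform on $\Sph$.
\item Seen from its $\phi$-lowest point, each relator converges to a random bi-infinite word.
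\item The Fox derivatives of these words form a matrix over a Novikov ring of $F$. We call the tuple of words \emph{marked} if this matrix has a left inverse, and $P_n(\phi)$ is the probability of being marked.
\item Asymptotically, $G_\pi$ fibers precisely when the tuples seen from the bottom and from the top are both marked, and these two events are independent.
\end{enumerate}

For $n\geq 3$ the lowest terms of different relators can cancel. Kielak \cite{Ki20a} extended marked polytopes to deficiency one by means of Dieudonn\'e determinants, and the minimum condition of \cite{KKW22} treats a case without cancellation. To obtain a limit we need a criterion which is necessary as well as sufficient, and which reads only a bounded part of each relator. This is Proposition~\ref{prop:local}.

If the relators lie in the commutator subgroup $F'$, then every $\phi\in\Sph$ is a character of $G_\pi$. For $n=2$, Dunfield and Thurston \cite[Section~1]{DT06} conjectured that such a group fibers with probability tending to one. The conjecture is quoted, but not studied, in \cite{FT15}. We prove it in a stronger form.

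\begin{theorem}\label{thm2}
Let $n\geq2$, and choose $r_1,\dots,r_{n-1}$ independently and uniformly among the cyclically reduced words of even length $\ell$ in $F'$. As $\ell\to\infty$, the measure of $\Sigma(G_\pi)\cap-\Sigma(G_\pi)\subset \Sph$ converges in probability to $p_n$. In particular, $G_\pi$ fibers with probability tending to one.
\end{theorem}

We have no closed formula for $p_n$. For two generators, however, $P_2$ is close to the constant
\[ D=\tfrac{8}{27}\,e^{4\mathbf{G}/\pi}=0.951085\dots, \]
where $\mathbf{G}=0.915965\dots$ is Catalan's constant.

\begin{theorem}\label{thm3}
Almost everywhere we have $0.9497<P_2<0.9652$. Hence $0.901<p_2<0.932$.
\end{theorem}

Thus the limit is a little smaller than the experimental value in \cite{DT06}. We also obtain the following.

\begin{corollary}
For $n=2$, the probability that the group $G_\pi$ of Theorem~\ref{thm1} is an ascending HNN-extension of a finitely generated group converges to a number between $0.997$ and $0.999$.
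\end{corollary}

\begin{proof}
By \cite[Section~4]{BNS87} such a decomposition exists if and only if $\Sigma(G_\pi)$ contains a character with cyclic image. The proof of Theorem~\ref{thm1} shows that the probability of this tends to $1-\int(1-P_2)^2$. Now apply Theorem~\ref{thm3}.
\end{proof}

Section~\ref{sec:fox} contains the algebra, and Section~\ref{sec:walk} describes a random relator near its lowest point. We combine the two in Section~\ref{sec:proofs} to prove Theorems~\ref{thm1} and~\ref{thm2}. Theorem~\ref{thm3} is proved in Section~\ref{sec:two}, and Section~\ref{sec:questions} lists some questions.

\subsection*{Convention.}
We put $d=n-1$ and $q=2n-1$. Modules are left modules and vectors are rows. The image of $g\in F$ in $\Z^n$ is $[g]$. The \emph{vertices} of a word are its prefixes, and their \emph{heights} are their values under a given character. A point $\phi\in\Sph$ is \emph{generic} if $1,\phi(x_1),\dots,\phi(x_n)$ are linearly independent over $\Q$. Almost every $\phi$ is generic, and a generic $\phi$ has kernel $F'$.

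\section{The lowest terms of a Fox matrix}\label{sec:fox}

\subsection{Novikov rings}
Given a group $G$ and a non-zero homomorphism $\phi\colon G\to\R$, let $\Lambda_\phi(G)$ be the ring of formal sums $\sum f_gg$ with $f_g\in\Q$ which have only finitely many terms below any given height. The \emph{order} of a non-zero matrix over this ring is the least height in its support, and its \emph{lowest part} is the sum of the terms of that height.

Let $G$ be finitely generated. By Sikorav's theorem \cite{Si87} (see \cite{Ki20b} for rational coefficients), and with the appropriate sign convention, $\phi$ lies in $\Sigma(G)$ if and only if $H_1(G;\Lambda_\phi(G))=0$. The set $\Sigma(G)$ is open, and a character $\phi$ with cyclic image has finitely generated kernel if and only if both $\phi$ and $-\phi$ lie in $\Sigma(G)$ \cite{BNS87}. The next lemma is the computation of \cite[Section~4]{FT15}, carried out for $n$ generators.

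\begin{lemma}\label{lem:fox}
Let $G=\langle x_1,\dots,x_n\,|\,r_1,\dots,r_d\rangle$ and let $\phi$ be a character of $G$ with $\phi(x_n)\neq0$. Then $\phi\in\Sigma(G)$ if and only if $J=(\partial r_i/\partial x_j)_{i,j\leq d}$ has a left inverse over $\Lambda=\Lambda_\phi(G)$.
\end{lemma}

\begin{proof}
The $1$-cycles of the presentation complex are the vectors $(f_j)\in\Lambda^n$ with $\sum f_j(x_j-1)=0$. Since $x_n-1$ is a unit, forgetting $f_n$ identifies them with $\Lambda^d$. The boundaries correspond to $\Lambda^dJ$.
\end{proof}

\begin{lemma}\label{lem:lowest}
Let $Q\leq\ker(\phi\colon G\to\R)$, and let $L$ be a $d\times d$ matrix over $\Q[Q]$ with linearly independent rows. Let $E$ be a $d\times d$ matrix over $\Lambda_\phi(G)$ supported in positive heights. Then $L+E$ has a left inverse over $\Lambda_\phi(G)$ if and only if $L$ has a left inverse over $\Q[Q]$.
\end{lemma}

\begin{proof}
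If $YL=I$, then $Y(L+E)=I+YE$ is inverted by a geometric series. Conversely, suppose that $Y(L+E)=I$, and let $Y_0$ be the lowest part of $Y$. Since $\Q[G]$ is a free right $\Q[Q]$-module, the rows of $L$ are independent over $\Q[G]$. Thus $Y_0L$ is non-zero, so it is the lowest part of $Y(L+E)$, and $Y_0L=I$. This equation persists if we delete the terms of $Y_0$ outside $Q$.
\end{proof}

\subsection{Row reduction over the free group}
Fix a generic $\phi$. The ring $\mathbb{K}=\Lambda_\phi(\Z^n)$ is a field, because the lowest part of each non-zero element is a single term. Abelianization gives a ring homomorphism $\Lambda_\phi(F)\to\mathbb{K}$, written $f\mapsto f^{\ab}$, which does not decrease orders.

By a theorem of Cohn and Lewin \cite{Co85,Le69}, submodules of free modules over the group algebra of a free group over a field are free. We use this for $\Q[F']$, together with Cohn's observation that an ascending chain of $d$-generator submodules of $\Q[F']^d$ must stabilize. To see the latter, note that the union is free. If a basis of it had more than $d$ elements, then some member of the chain would map onto $\Q[F']^{d+1}$, which is impossible after tensoring with $\Q$ along the augmentation. So the union is finitely generated.

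\begin{proposition}\label{prop:reduce}
Let $J$ be a $d\times d$ matrix over $\Lambda_\phi(F)$ with $\det J^{\ab}\neq0$. Then there is $U\in\GL_d(\Q[F])$ with $UJ=L+E$, where $L$ is a matrix over $\Q[F']$ with linearly independent rows and $E$ is supported in positive heights.
\end{proposition}

\begin{proof}
For any $U\in \GL_d(\Q[F])$ the rows of $UJ$ are non-zero. Multiply each row on the left by an element of $F$ so that it has order zero. The lowest parts of the resulting rows generate a submodule $N(U)$ of $\Q[F']^d$, which does not depend on the multipliers. Choose $U$ such that $N=N(U)$ is maximal and all rows of $UJ$ have order zero. Let $L$ be the lowest part of $UJ$.

Suppose that the rows of $L$ are dependent. The surjection $\Q[F']^d\to N$ given by $L$ splits, and its kernel is free and non-zero. After multiplying $U$ on the left by a matrix in $\GL_d(\Q[F'])$ we may therefore assume the following about the rows $\rho_1,\dots,\rho_d$ of $UJ$. All have order at least zero, and for some $j<d$ the rows $\rho_1,\dots,\rho_j$ have order zero and their lowest parts generate $N$. Choose $\delta>0$ such that these $j$ rows have no terms of height in $(0,\delta)$.

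Let $\rho$ be obtained from $\rho_d$ by adding a $\Q[F]$-linear combination of $\rho_1,\dots,\rho_j$, and let $v$ be its order. By the maximality of $N$, the lowest part of $\rho$ lies in $gN$ for some $g\in F$ of height $v$. We can thus cancel it by adding a further combination, and all other terms that we add have height at least $v+\delta$. Since $\rho$ has finitely many terms below $v+\delta$, finitely many such steps raise its order to at least $v+\delta$.

Hence the order of the last row can be made arbitrarily large, while the other rows and the abelianized determinant do not change. This forces $\det J^{\ab}=0$, a contradiction.
\end{proof}

\subsection{Marked tuples of lines}
A \emph{line} is a bi-infinite reduced word $\omega=(s_j)_{j\in\Z}$. Its vertices $g_j\in F$ are defined by $g_0=1$ and $g_j=g_{j-1}s_j$. It is \emph{proper} for $\phi$ if $\phi(g_j)\to+\infty$ as $|j|\to\infty$. A proper line has Fox derivatives
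\[ \frac{\partial\omega}{\partial x_i}=\sum_{j\in\Z}g_{j-1}\frac{\partial s_j}{\partial x_i}\in\Lambda_\phi(F). \]
Note that the $j$-th summand is $0$, $g_{j-1}$ or $-g_j$. Given proper lines $\omega_1,\dots,\omega_d$, let $J=(\partial\omega_i/\partial x_j)_{i,j\leq d}$. The tuple of lines is \emph{non-degenerate} if $\det J^{\ab}\neq0$, and it is \emph{marked} if $J$ has a left inverse over $\Lambda_\phi(F)$.

The \emph{bottom} of a word or of a proper line is the subword which starts with the letter before the first lowest vertex and ends with the letter after the last one.

\begin{example}\label{ex}
Suppose that all $\phi(x_i)$ are positive and that $g_0$ is the first lowest vertex of each line. Lemma~\ref{lem:lowest} gives the following.
\begin{enumerate}
\item If $\omega_i$ has bottom $x_n^{-1}x_i$ for every $i$, then the lowest part of $J$ is $I$, so the tuple is marked. This is essentially the minimum condition of \cite{KKW22}.
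\item If instead $\omega_1$ has bottom $x_n^{-1}\gamma x_1$ with $\gamma=x_1x_nx_1^{-1}x_n^{-1}$, then the lowest part is $\operatorname{diag}(1+\gamma,1,\dots,1)$, so the tuple is not marked.
\item Let $n=2$. Each lowest vertex meets exactly one $x_1$-edge, so the lowest part of $J$ is a signed sum of the lowest vertices. These are distinct in $F$. As $F$ is orderable, $\Q[F]$ is a domain whose left-invertible elements are single terms. So, as in \cite{FT15}, a line is marked if and only if it has a unique lowest vertex.
\end{enumerate}
\end{example}

Now let $\psi\in\Sph$, and let $r$ be a cyclically reduced word of length $\ell>2T$ with $\psi(r)=0$. We say that $r$ is \emph{$(K,T)$-close} to $\omega$ for $\psi$ if the periodic line given by some cyclic permutation of $r$ has the same vertices $g_j$ as $\omega$ for $|j|\leq T$, and satisfies $\psi(g_j)>K$ for $T\leq j\leq\ell-T$.

\begin{proposition}\label{prop:local}
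Let $(\omega_1,\dots,\omega_d)$ be non-degenerate for the generic character $\phi$, and let $U$ and $L$ be as in Proposition~\ref{prop:reduce}. Let $K$ bound the word lengths in the support of $U$. Let $T\geq1$ be such that $\phi(g_j)>K$ for $|j|\geq T$ on each line. Suppose that $\psi\in\Sph$ is a character of $G=\langle x_1,\dots,x_n\,|\,r_1,\dots,r_d\rangle$ and that
\begin{enumerate}
\item $\psi$ and $\phi$ have the same sign on all words of length at most $K+T$,
\item each $r_i$ is $(K,T)$-close to $\omega_i$ for $\psi$,
\item the subgroup $Q\leq F'$ generated by the support of $L$ injects into $G$.
\end{enumerate}
Then $\psi\in\Sigma(G)$ if and only if $(\omega_1,\dots,\omega_d)$ is marked.
\end{proposition}

\begin{proof}
Let $J_T$ be the part of $J$ which comes from the letters $s_j$ with $-T<j\leq T$. Then $U(J-J_T)$ is supported in positive $\phi$-heights, and hence so is $UJ_T-L$. The latter matrix is supported on words of length at most $K+T$, so by (1) it is supported in positive $\psi$-heights.

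Permute the relators cyclically as in (2), and let $J_G$ be the matrix of Lemma~\ref{lem:fox}. On the periodic lines we have $g_{j-\ell}=g_j$ in $G$. So $J_G$ differs from the image of $J_T$ by terms of $\psi$-height greater than $K$. Therefore $UJ_G$ is the image of $L$ plus terms of positive $\psi$-height. By (3) we can apply Lemma~\ref{lem:lowest} to both $F$ and $G$. Each of $J$ and $J_G$ thus has a left inverse if and only if $L$ has one over $\Q[Q]$.
\end{proof}

\section{A random relator near its lowest point}\label{sec:walk}

\subsection{Random reduced words}
An infinite random reduced word $s_1s_2\cdots$ is the Markov chain in which each letter is uniform among the $q$ letters that do not cancel its predecessor. The estimates below hold conditionally on any value of a preceding letter $s_0$. Since inversion preserves the uniform measure on reduced words of a given length, they also apply to words read backwards.

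\begin{lemma}\label{lem:ruin}
Let $\psi\in\Sph$, let $h_j=\psi(s_1\cdots s_j)$, and let $A,H,t\geq1$.
\begin{enumerate}
\item The probability $p$ that $h_j$ leaves $[-A,H)$ at the top satisfies $|(H+A)p-A|\leq2$.
\item The probability that $h_j\geq-A$ for all $j\leq t$ is at most $CA/\sqrt t$, where $C=C(n)$.
\item The probability that $|h_j|\leq H$ for all $j\leq t$ decays exponentially in $t$, with constants depending only on $n$ and $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $s_j$, the variable $\psi(s_{j+1})$ has mean $\psi(s_j)/q$ and second moment $(2-\psi(s_j)^2)/q$. Hence $X_j=h_j+\psi(s_j)/(q-1)$ is a martingale whose increments have conditional variance at least $1/(q-1)$, and $|X_j-h_j|\leq\frac12$. Let $\tau$ be the exit time in (1). Then $X_\tau$ is within $\frac32$ of $H$ or of $-A$, according to the side of exit. Optional stopping gives (1), and also
\[ \mathbb{E}\tau\leq(q-1)\,\mathbb{E}X_\tau^2\leq C'A(H+A). \]
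For (2) we may assume $A\leq\sqrt t$. We take $H=\sqrt t$ and bound the probability by $p+\mathbb{E}\tau/t$. Statement (3) follows from the bound on $\mathbb{E}\tau$ and the Markov property.
\end{proof}

For $\theta\in\R^n$ let $B_\theta$ be the matrix, indexed by letters, whose $(s,s')$-entry is $e^{i\theta\cdot[s']}$ if $s'\neq s^{-1}$, and $0$ otherwise. It is a matrix of rank one minus an involution, which gives the Ihara--Bass formula \cite{Ba92}
\begin{equation}\label{eq:bass}
\det(I-uB_\theta)=(1-u^2)^{n-1}\Big(1-2u\sum_j\cos\theta_j+qu^2\Big).
\end{equation}
For letters $a,b$, the number of words $w$ of length $t$ with $awb$ reduced is the $(a,b)$-entry of $B_0^{t+1}$. It differs from $q^{t+1}/2n$ by at most $1$. Let $N_t(a,b;z)$ be the number of these words with $[w]=z$. The following local limit theorem is standard, compare \cite{Sh01}.

\begin{lemma}\label{lem:llt}
There is $c_n>0$ such that, as $t\to\infty$,
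\[ N_t(a,b;z)=c_n\,q^t\,t^{-n/2}\big(e^{-(n-1)|z|^2/2t}+o(1)\big), \]
uniformly in $a$, $b$ and those $z\in\Z^n$ whose coordinate sum has the parity of $t$.
\end{lemma}

\begin{proof}
The numbers $N_t(a,b;z)$ are the Fourier coefficients of the $(a,b)$-entry of $B_\theta^tB_0$. By \eqref{eq:bass}, the spectral radius of $B_\theta$ is less than $q$ unless $\theta$ is $0$ or $(\pi,\dots,\pi)$ modulo $2\pi$. Translation by $(\pi,\dots,\pi)$ changes the sign of $B_\theta$, so under the parity condition these two points contribute equally. Near $0$ there is a simple leading eigenvalue $q\big(1-|\theta|^2/(2n-2)+O(|\theta|^4)\big)$, and at $0$ its eigenprojection has all entries equal to $1/2n$. Now substitute $\theta=\xi/\sqrt t$ and use dominated convergence.
\end{proof}

\subsection{Isolation of the minima}\label{sec:setting}
For the rest of this section we fix distinct generic points $\phi_1,\dots,\phi_k\in\Sph$ and let $\ell\to\infty$ along a sequence. We are given the following data, which depend on $\ell$:
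\begin{enumerate}
\item a vector $z\in\Z^n$ whose coordinate sum has the parity of $\ell$, such that $z/\sqrt\ell$ converges,
\item points $\psi_i\in\Sph$ with $\psi_i(z)=0$ and $\psi_i\to\phi_i$.
\end{enumerate}
Let $r$ be uniform among the cyclically reduced words of length $\ell$ with $[r]=z$, and let $g_0,\dots,g_\ell$ be its vertices. Let $t_i$ be the first index at which $\psi_i(g_j)$ is minimal. The \emph{$i$-level} of $g_j$ is $\psi_i(g_j)-\psi_i(g_{t_i})$.

If a reduced word $v$ has first letter $b$ and last letter $a$, then $N_{\ell-|v|}(a,b;z-[v])$ of the words $r$ begin with $v$. Fix $\eps>0$ and put $\ell'=\lfloor(1-\eps)\ell\rfloor$. By Lemma~\ref{lem:llt}, the law of the first $\ell'$ letters of $r$ has a bounded density with respect to a uniform reduced word, and this density is asymptotically the ratio of Gaussian densities which defines a Brownian bridge. By the invariance principle for finite Markov chains, the path $j/\ell\mapsto[g_j]/\sqrt\ell$ therefore converges in law to an isotropic Brownian bridge from $0$ to $\lim z/\sqrt\ell$. (Tightness near the end follows since the law of $r$ is invariant under cyclic permutations.)

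Each $\phi_i$ maps the limit to a real bridge from $0$ to $0$, which almost surely has a unique minimum, at an interior time. These $k$ times are almost surely distinct. For opposite characters this is clear. For linearly independent ones, a common minimum would be a cone point of angle less than $\pi$ of a planar projection, and planar Brownian motion has no such points \cite[Section~10.4]{MP10}. Brownian paths were used in a similar way by Sapir and \v{S}pakulov\'a \cite{SS11}.

Consequently, given $\eta>0$, we can choose $\eps>0$ such that for large $\ell$ the following event $\cA$ has probability at least $1-\eta$:
\begin{itemize}
\item the numbers $0,t_1,\dots,t_k,\ell$ are at mutual distance at least $4\eps\ell$,
\item the $i$-level of $g_j$ is at least $\ell^{1/4}$ whenever $|j-t_i|\geq\eps\ell$,
\item $|[g_j]|\leq\sqrt\ell/\eps$ for all $j$.
\end{itemize}

Let $H$ be a positive integer. A \emph{$(\phi,H)$-window} is a reduced word whose two end vertices lie at least $H$ above its lowest vertex, and whose other vertices do not. This is a discrete form of the $h$-minima of Neveu and Pitman \cite{NP89}. Let $W_i$ be the $(\psi_i,H)$-window of $r$ around $g_{t_i}$. It exists with probability tending to one.

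\begin{lemma}\label{lem:isolated}
There is a constant $C_\eps$ such that the following hold for fixed $A\geq1$, $H\geq3A$ and $R\geq1$, and all large $\ell$.
\begin{enumerate}
\item The probability that $\cA$ holds and some vertex outside $W_i$ has $i$-level at most $A$ is at most $C_\eps A^3/H$.
\item Let $\mathcal{B}$ consist of a proportion $\beta$ of the reduced words of length $R$. The probability that $\cA$ holds and the $R$ letters after $g_{t_i}$ form a word in $\mathcal{B}$ is at most $C_\eps R\beta$. The same is true for the $R$ letters before $g_{t_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h_j=\psi_i(g_j)$. In (1) there are two vertices of level at most $A$, with indices in $[3\eps\ell,(1-3\eps)\ell]$, which are separated by a vertex of level at least $H$. Let $s$ be the smaller index. Then three things happen within the first $\ell'$ letters. For $\eps\ell$ steps before $s$ the height is at least $h_s-A$. After $s$ it reaches $h_s+H-A$ before it falls below $h_s-A$. Finally, after its next descent to $h_s+A$ or lower, it is at least $h_s-A$ for $\eps\ell$ steps.

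As the density is bounded, it suffices to estimate this for a random reduced word. We sum over $s$ and use Lemma~\ref{lem:ruin} and the strong Markov property. The result is at most a constant times
\[ \ell\cdot\frac{A}{\sqrt{\eps\ell}}\cdot\frac{A}{H}\cdot\frac{A}{\sqrt{\eps\ell}}. \]
In (2), the height is at least $h_{t_i}$ for $\eps\ell$ steps on one side of $t_i$. On the other side we see a word of $\mathcal{B}$, and then $\eps\ell$ steps during which the height drops by at most $R$. The same reasoning gives a constant times $\ell\cdot(\eps\ell)^{-1/2}\cdot\beta\cdot R(\eps\ell)^{-1/2}$.
\end{proof}

By (2) and Lemma~\ref{lem:ruin}(3), the length of $W_i$ is bounded in probability for fixed $H$.

\subsection{The law of the windows}
The \emph{weight} of a word $w$ is $q^{-|w|}$. By Lemma~\ref{lem:ruin}(3), the $(\phi,H)$-windows have finite total weight $Z_H$. Let $\nu_{\phi,H}$ be the probability measure on them which is proportional to the weight.

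\begin{proposition}\label{prop:windows}
Let $\Delta(H,\ell)$ be the total variation distance between the law of $(W_1,\dots,W_k)$ and $\nu_{\phi_1,H}\times\dots\times\nu_{\phi_k,H}$. Then $\lim_{H\to\infty}\limsup_{\ell\to\infty}\Delta(H,\ell)=0$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and choose $\eps$ as above. Choose an integer $m$ so large that any product of $2k$ numbers within $2n/q^{m+1}$ of $1$ is within $\eta$ of $1$. Put $A=2m+1$. Let $H\geq 3A$ be any integer with $kC_\eps A^3/H<\eta$. Let $\cW_i$ be the set of $(\phi_i,H)$-windows of length at most $R$. Since $\phi_i$ is generic, for large $\ell$ these are also the $(\psi_i,H)$-windows of length at most $R$, with the same lowest vertices. We take $R$ so large that $\cW_1\times\dots\times\cW_k$ has probability at least $1-\eta$ for both laws.

A \emph{frame} is a sequence $u=(u_0,\dots,u_k)$ of reduced words, together with a numbering of the $k$ gaps between them by $1,\dots,k$, such that
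\[ |u_j|\geq\eps\ell,\qquad \textstyle\sum_j|u_j|=\ell',\qquad |[u_0\cdots u_k]|\leq2\sqrt\ell/\eps. \]
A \emph{filling} inserts into the $i$-th gap a word $\alpha_iV_i\beta_i$ with $V_i\in\cW_i$ and $|\alpha_i|=|\beta_i|=m$, in such a way that the filled word is reduced. The frame is \emph{good} if, for every filling and every $i$, all $\psi_i$-lowest vertices of the filled word lie in $V_i$.

For each filling of a good frame, consider the event that $r$ begins with the filled word. For large $\ell$ these events are disjoint. Indeed, the first $\ell'$ letters contain all inserted words. They therefore determine each $V_i$ and its position, and then $r$ determines the frame and the filling. Let $\mathcal{U}$ be the union of these events.

\begin{claim}
With probability at least $1-3\eta$, the event $\mathcal{U}$ holds and $V_i=W_i$ for all $i$.
\end{claim}

By Lemma~\ref{lem:isolated} we may assume that $\cA$ holds, that $W_i\in\cW_i$, and that all vertices outside $W_i$ have $i$-level greater than $A$. Remove from $r$ each $W_i$ together with $m$ letters on either side, and keep the first $\ell'$ remaining letters. This gives a frame, and we check that it is good.

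In any filling, the vertices of $\alpha_i$ and $\beta_i$ lie between $H-m$ and $H+1+m$ above the lowest vertex of $V_i$. So a change of filling changes the $i$-levels on the two words $u_j$ adjacent to the $i$-th gap by at most $2m+1=A$, and these levels remain positive. The vertices beyond these two words had $i$-level at least $\ell^{1/4}$. Since the inserted words have bounded length, the levels there also remain positive. The claim follows.

Finally, we count. By Lemma~\ref{lem:llt}, the number of words $r$ which begin with a given filling of $u$ is
\[ (1+o(1))\,C(u)\,q^{-|V_1|-\dots-|V_k|}, \]
where $C(u)$ does not depend on the filling and the error is uniform. Here we use that the remaining length is about $\eps\ell$, that the remaining displacement is $O(\sqrt\ell)$, and that a change of filling alters both by a bounded amount. For given $u$ and $V_1,\dots,V_k$, each $\alpha_i$ and each $\beta_i$ can be chosen in $q^{m+1}/2n$ ways, up to an error of $1$. Thus, conditionally on $\mathcal{U}$, the law of $(V_1,\dots,V_k)$ is within $O(\eta)$ of the product measure. Together with the claim this gives $\Delta(H,\ell)=O(\eta)$ for large $\ell$.
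\end{proof}

\subsection{The limiting lines}
We index the letters of a window so that $g_0$ is its first lowest vertex. There are at least $H$ letters on either side of $g_0$.

\begin{proposition}\label{prop:lines}
For generic $\phi$ the measures $\nu_{\phi,H}$ converge on cylinder sets, as $H\to\infty$, to a probability measure $\nu_\phi$ on proper lines. Moreover:
\begin{enumerate}
\item Let $K\geq1$ and $\eta>0$. For all large $T$, and then all large $\ell$, we can couple $r$ with independent lines $\omega_1,\dots,\omega_k$ of laws $\nu_{\phi_1},\dots,\nu_{\phi_k}$ so that, with probability at least $1-\eta$, the word $r$ is $(K,T)$-close to $\omega_i$ for $\psi_i$ for every $i$.
\item The law of the bottom under $\nu_{\phi,H}$ converges in total variation to its law under $\nu_\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
First take $k=1$, $z=0$ and $\psi_1=\phi$. For $H\geq T$, the $2T$ letters around $g_{t_1}$ are determined by $W_1$, but they do not depend on $H$. By Proposition~\ref{prop:windows}, their laws under $\nu_{\phi,H}$ thus form a Cauchy sequence. The limits are consistent as $T$ varies, so they define a measure $\nu_\phi$ on lines. For general data, Proposition~\ref{prop:windows} now shows that the $k$ subwords of length $2T$ around the $g_{t_i}$ converge jointly in law to the corresponding subwords of independent lines.

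Recall that $|W_i|$ is bounded in probability. So by Lemma~\ref{lem:isolated}(1) there is $T_0$ such that, for large $\ell$ and with probability at least $1-\eta/2$, every $g_j$ with $|j-t_i|\geq T_0$ has $i$-level greater than $K$, for all $i$. This proves (1) for $T\geq T_0$. Passing to the limit, it also proves that $\nu_\phi$-almost every line is proper.

For (2) we return to $k=1$ and $z=0$. By (1), the bottom of $r$ converges in law to the bottom of a random line. By Lemma~\ref{lem:isolated}(1), it equals the bottom of $W_1$ with probability close to one when $H$ is large. Now apply Proposition~\ref{prop:windows}.
\end{proof}

\begin{lemma}\label{lem:nondeg}
Almost surely, $d$ independent lines of law $\nu_\phi$ form a non-degenerate tuple.
\end{lemma}

\begin{proof}
Let $\rho(\omega)\in\mathbb{K}^d$ be the abelianized row of Fox derivatives of $\omega$. We expose the rows one at a time. It then suffices to show that $f(\rho(\omega))\neq0$ almost surely, for each fixed non-zero linear form $f$ on $\mathbb{K}^d$.

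Choose $i\leq d$ such that the $i$-th coefficient $f_i$ of $f$ is non-zero. Let $a=x_i^{\pm1}$ and $b=x_n^{\pm1}$ have positive height. Call $j\geq0$ a \emph{site} if $s_{4j+1}\cdots s_{4j+4}$ is $aabb$ or $abab$. Exchanging these two words at $j$ preserves $\nu_{\phi,H}$ for $H>4j+4$, so it preserves $\nu_\phi$. It changes $f(\rho(\omega))$ by $\pm g_{4j}^{\ab}\,\xi$, where
\[ \xi=\Big(a(b-1)\frac{\partial a}{\partial x_i}\Big)^{\ab}f_i\neq0. \]
For fixed $N$, the proportion of reduced words of length $R$ with fewer than $N$ sites decays exponentially in $R$. So by Lemma~\ref{lem:isolated}(2), almost every line has infinitely many sites. Since the line is proper, we can take the first $N$ sites at which $\phi(g_{4j})$ takes a value not taken at an earlier site. This choice is not affected by the exchanges. The $2^N$ lines obtained by exchanges at these sites give distinct values of $f(\rho(\omega))$. Hence the value $0$ has probability at most $2^{-N}$, for every $N$.
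\end{proof}

\section{The proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec:proofs}

For generic $\phi$ we define $P_n(\phi)$ as the probability that $d$ independent lines of law $\nu_\phi$ form a marked tuple.

\subsection{Independence of different directions}
Let $r_1,\dots,r_d$ be independent relators as in Section~\ref{sec:setting}. Each has its own prescribed class $z$, and the $\psi_i$ vanish on all of these classes. Let $G$ be the group that they define.

\begin{lemma}\label{lem:inject}
A fixed finitely generated subgroup $Q\leq F'$ injects into $G$ with probability tending to one.
\end{lemma}

\begin{proof}
Without the conditioning on the classes, the presentation fails to be $C'(1/6)$ with exponentially small probability \cite[Lemma~3]{AO96}. By Lemma~\ref{lem:llt} we condition on an event of only polynomially small probability. So we may assume $C'(1/6)$.

Every prefix of the reduced word of an element of $Q$ is equal in $F$ to a prefix of a product of the generators of $Q$ and their inverses. Since $Q\leq F'$, these prefixes have bounded image in $\Z^n$. If a non-trivial element of $Q$ dies in $G$, then by Greendlinger's lemma \cite[Section~V.4]{LS77} its reduced word contains more than half of a cyclic permutation of some $r_i^{\pm1}$. The walk of $r_i$ then stays in a set of bounded diameter for at least $\ell/4$ consecutive steps. As the rescaled walk converges to a Brownian bridge, the probability of this tends to zero.
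\end{proof}

\begin{proposition}\label{prop:indep}
The indicators of the $k$ events $\psi_i\in\Sigma(G)$ converge jointly in law to independent Bernoulli variables with means $P_n(\phi_i)$.
\end{proposition}

\begin{proof}
Let $\eta>0$. For each $i$ take a tuple of $d$ lines of law $\nu_{\phi_i}$, all $kd$ lines being independent. By Lemma~\ref{lem:nondeg}, each tuple almost surely admits a pair $(U,L)$ as in Proposition~\ref{prop:reduce}. There are only countably many pairs, so a fixed finite list of them suffices with probability at least $1-\eta$. Let $K\geq1$ bound the word lengths in the supports of the matrices $U$ on this list.

Take $T$ so large that the lines have heights greater than $K$ for $|j|\geq T$ with probability at least $1-\eta$, and that Proposition~\ref{prop:lines}(1) applies. We use that coupling for each relator separately. Condition (1) of Proposition~\ref{prop:local} holds for large $\ell$, since $\psi_i\to\phi_i$ and $\phi_i$ is generic. Condition (3) holds for the whole list with probability tending to one, by Lemma~\ref{lem:inject}. Thus, outside an event of probability $(d+2)\eta+o(1)$, we have $\psi_i\in\Sigma(G)$ exactly for those $i$ whose tuple is marked.
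\end{proof}

In particular, $P_n(\phi)$ is the limit of $\Pr(\phi\in\Sigma(G_\pi))$ in the model of Theorem~\ref{thm2}. Hence $P_n$ is measurable, and it is invariant under permutations and sign changes of the coordinates.

\subsection{The law of the bottom}\label{sec:bottom}
Let $\phi$ be generic with all $\phi(x_i)>0$. An \emph{excursion} is a non-empty reduced word of height $0$ whose interior vertices have positive height. An \emph{ascent} is a reduced word of height at least $H$ whose interior vertices have heights in $(0,H)$. We use the following notation.
\begin{enumerate}
\item $M_{ij}$ is the total weight of the excursions which begin with $x_i$ and end with $x_j^{-1}$. The matrix $M_H$ is defined in the same way from the excursions which stay below $H$.
\item $e=(e_1,\dots,e_n)$, where $e_i$ is the total weight of the ascents which begin with $x_i$.
\item $\Theta$ is the $n\times n$ matrix with zeros on the diagonal and ones elsewhere.
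\end{enumerate}
The $i$-th row sum of $\Theta M$ is the probability that the letter $x_i^{-1}$ is followed by an excursion. It is at most $(n-1)/q<\frac12$. Cutting a window at its lowest vertices writes it uniquely as a reduced product of an inverse ascent, some excursions below $H$, and an ascent. Therefore
\begin{equation}\label{eq:Z}
Z_H=\sum_{j\geq0}e\,(\Theta M_H)^j\,\Theta\, e^{\top},
\end{equation}
and the $j$-th term is the weight of the windows with $j+1$ lowest vertices.

\begin{lemma}\label{lem:between}
For generic $\phi$ we have $0<P_n(\phi)<1$.
\end{lemma}

\begin{proof}
By symmetry we may assume that all $\phi(x_i)$ are positive. The number $qe_i$ is the probability that a random reduced word which begins with $x_i$ reaches height $H$ before it returns to a height at most $0$. By Lemma~\ref{lem:ruin}(1), $He_i$ is bounded above and away from zero as $H\to\infty$. For the lower bound, begin with a power of $x_i$ of height at least $4$ and take $A=3$.

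So \eqref{eq:Z} gives $Z_H=O(H^{-2})$. The bottom $x_n^{-1}x_i$, for $i\leq d$, has probability $e_ne_i/Z_H$, and the bottom $x_n^{-1}\gamma x_1$ of Example~\ref{ex} has probability $q^{-4}e_ne_1/Z_H$. These numbers are bounded away from zero. The lemma now follows from Proposition~\ref{prop:lines}(2) and Example~\ref{ex}.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem:llt}, the vectors $[r_1]/\sqrt\ell,\dots,[r_d]/\sqrt\ell$ converge in law to independent centered isotropic Gaussian vectors. By Skorokhod's representation theorem we may assume that they converge almost surely. The limits almost surely span a hyperplane. Its pair of unit normals $\pm\phi$ is uniformly distributed, and hence almost surely generic.

For large $\ell$ the only characters of $G_\pi$ in $\Sph$ are the unit normals $\pm\psi$ to the $[r_i]$. They have cyclic image, and we can choose signs so that $\psi\to\phi$. Thus $G_\pi$ fibers if and only if both $\psi$ and $-\psi$ lie in $\Sigma(G_\pi)$. By Proposition~\ref{prop:indep}, the probability of this, conditioned on the classes $[r_i]$, tends almost surely to $P_n(\phi)P_n(-\phi)=P_n(\phi)^2$. Dominated convergence and Lemma~\ref{lem:between} complete the proof.
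\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\mu$ be the measure of $S=\Sigma(G_\pi)\cap-\Sigma(G_\pi)$. We apply Proposition~\ref{prop:indep} with all classes zero to four distinct generic characters $\pm\phi,\pm\phi'$. This gives
\[ \Pr(\phi\in S)\to P_n(\phi)^2\quad\mbox{and}\quad\Pr(\phi,\phi'\in S)\to P_n(\phi)^2P_n(\phi')^2. \]
Integrating, we get $\mathbb{E}\mu\to p_n$ and $\mathbb{E}\mu^2\to p_n^2$, so $\mu\to p_n$ in probability. Since $p_n>0$, the open set $S$ is non-empty with probability tending to one. It then contains a character with cyclic image, and $G_\pi$ fibers.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{sec:two}

Let $n=2$, so that $q=3$, and write $x,y$ for $x_1,x_2$. By symmetry it suffices to treat generic $\phi$ with $0<\phi(x)<\phi(y)$. The inverse of an excursion is an excursion, so we can write
\[ M=\begin{pmatrix}c&a\\a&b\end{pmatrix}. \]

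\subsection{A formula for $P_2$}
The following computation uses Spitzer's cyclic counting argument \cite{Sp56}. The series which appears is the logarithm of the Ihara zeta function of the square grid, which was studied by Clair \cite{Cl14}.

\begin{lemma}\label{lem:D}
We have $(1-a)^2-bc=D$. In particular $a\leq1-\sqrt D<0.0248$.
\end{lemma}

\begin{proof}
The left-hand side is $\det(I-\Theta M)$. The trace of $(\Theta M)^j$ is the weight of the cyclically reduced products of $j$ excursions. If a cyclically reduced word of length $t$ in $F'$ has $j$ lowest vertices, counted cyclically, then exactly $j$ of its $t$ rotations are such products. Let $k_t$ be the number of cyclically reduced words of length $t$ in $F'$. We obtain
\[ -\log\det(I-\Theta M)=\sum_{j\geq1}\frac{\tr(\Theta M)^j}{j}=\sum_{t\geq1}\frac{k_t}{t\,3^t}. \]
Now $k_t$ is the mean of $\tr B_\theta^t$ over $\theta\in[0,2\pi]^2$. So for $0<u<\frac13$, the sum $\sum k_tu^t/t$ is the mean of $-\log\det(I-uB_\theta)$. We insert \eqref{eq:bass} and let $u\to\frac13$. Dominated convergence applies because $1+3u^2\geq4u$. The result is
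\[ \log\det(I-\Theta M)=\log\frac8{27}+\frac1{4\pi^2}\iint\log(4-2\cos\theta_1-2\cos\theta_2)\,d\theta_1d\theta_2. \]
The last summand has the classical value $4\mathbf{G}/\pi$, see \cite{Ka61}.
\end{proof}

\begin{lemma}\label{lem:formula}
For some $\kappa\in[\frac12,1]$ we have
\[ P_2(\phi)=\frac{D}{1-a+\frac12(b\kappa+c/\kappa)}. \]
\end{lemma}

\begin{proof}
Let $H\geq2$, and call an infinite reduced word successful if it begins with an ascent. Putting $x$ in front of a successful word gives a successful word, so $e_1\geq\frac13(e_1+e_2)$. If a successful word begins with $x$, then its second letter is $x$ or $y$. Replacing its first letter by $y$ then gives a successful word, so $e_2\geq e_1$. Thus $e_1/e_2$ has a limit point $\kappa\in[\frac12,1]$ as $H\to\infty$.

By Example~\ref{ex}(3) and Proposition~\ref{prop:lines}(2), $P_2(\phi)$ is the limit of $2e_1e_2/Z_H$. Since $\Theta^2=I$, equation \eqref{eq:Z} reads $Z_H=e(\Theta-M_H)^{-1}e^\top$. It remains to note that $M_H\to M$ and that
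\[ (\Theta-M)^{-1}=\frac1D\begin{pmatrix}b&1-a\\1-a&c\end{pmatrix}.\qedhere \]
\end{proof}

\subsection{Estimates for the excursion weights}

\begin{lemma}\label{lem:lower}
We have $9c\geq2a+b+c$ and $b\geq c+\frac29a$.
\end{lemma}

\begin{proof}
If $w$ is an excursion, then so is $xwx^{-1}$. This gives the first inequality. For the second, note that an initial letter $x$ of an excursion is followed by $x$ or $y$. We obtain three families of excursions which begin with $y$ and end with $y^{-1}$:
\begin{enumerate}
\item the words $ywy^{-1}$ for which $xwx^{-1}$ is an excursion, of total weight $c$,
\item the words $ywy^{-1}xy^{-1}$ for which $xwy^{-1}$ is an excursion, of total weight $a/9$,
\item the inverses of the words in (2).
\end{enumerate}
The words in (1) have no vertex of height $\phi(y)-\phi(x)$. The others have length at least $6$ and exactly one such vertex. It lies two letters from the end in (2) and two letters from the start in (3). So the families are disjoint.
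\end{proof}

\begin{lemma}\label{lem:upper}
We have $b+c\leq2a-\frac1{216}$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the subgraph of the square grid spanned by the points of positive height in a large box. Let $A$ be its adjacency matrix and $V$ the diagonal matrix of its degrees. Let $A_t$ count the paths of length $t$ in $\Omega$ without backtracking, and put $\cG=\sum_{t\geq 0}3^{-t}A_t$. Write $X=(1,0)$ and $Y=(0,1)$. Deleting the first and last letters of an excursion shows that, as the box grows,
\[ \cG_{XX}\to1+9c,\qquad\cG_{YY}\to1+9b,\qquad\cG_{XY}\to9a. \]
We have $A_2=A^2-V$ and $A_{t+1}=A_tA-A_{t-1}(V-I)$ for $t\geq2$. It follows that
\[ \cG=\tfrac83\big(V-A+\tfrac23(4I-V)\big)^{-1}. \]
We view this in terms of an electrical network. Give the edges of $\Omega$ resistance $1$, and replace each grid edge which leaves $\Omega$ by an edge of resistance $\frac32$ to one new vertex $*$. The matrix in brackets is the Laplacian of this network with the row and column of $*$ deleted. Hence $\cG_{XX}+\cG_{YY}-2\cG_{XY}=\frac83\mathcal{R}$, where $\mathcal{R}$ is the effective resistance between $X$ and $Y$.

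By Thomson's principle \cite[Chapter~2]{LP16}, $\mathcal{R}$ is at most the energy of any unit flow from $X$ to $Y$. We send a flow of strength $32$ through the following edge-disjoint connections.
\[ \begin{array}{l|c|c}
\mbox{connection}&\mbox{resistance at most}&\mbox{flow}\\ \hline
X\to(1,1)\to Y&2&12\\
X\to *&3/4&14\\
X\to(2,0)&1&6\\
(2,0)\to *&7/4&2\\
(2,0)\to(2,1)\to(1,2)\to(0,2)\to Y&7/2&4\\
{*}\to Y&3/2&9\\
{*}\to(-1,1)\to Y&31/16&7
\end{array} \]
The second row uses the edges from $X$ towards $(0,0)$ and $(1,-1)$. The fourth uses the edge towards $(2,-1)$ and, if this point lies in $\Omega$, its edges towards $(1,-1)$ and $(2,-2)$. The fifth uses the boundaries of the unit squares with lower left corners $(2,0)$, $(1,1)$ and $(0,2)$, and one more edge, which gives $\frac34+1+\frac34+1$. In the last row, $(-1,1)$ is joined to $*$ downwards with resistance $\frac32$, and through $(-2,1)$ with resistance at most $\frac52$.

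The energy is at most $288+147+36+7+56+122+95<752$. Hence $\mathcal{R}\leq752/32^2=\frac{47}{64}$, and $9(b+c-2a)\leq\frac83\cdot\frac{47}{64}-2=-\frac1{24}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We estimate the denominator $\Gamma=1-a+\frac12(b\kappa+c/\kappa)$ in Lemma~\ref{lem:formula}, using $a<0.0248$. Lemma~\ref{lem:lower} gives $c\geq\frac{20}{63}a$ and $b\geq\frac{34}{63}a$. Therefore
\[ \Gamma\geq1-a+\sqrt{bc}\geq1-0.587a>0.9854. \]
Since $\Gamma$ is convex in $\kappa$, an upper bound need only be checked at the endpoints. For $\kappa=1$, Lemma~\ref{lem:upper} gives $\Gamma\leq1$. For $\kappa=\frac12$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[ \Gamma=1-a+\tfrac58(b+c)-\tfrac38(b-c)\leq1+\tfrac16a-\tfrac5{1728}<1.0013. \]
As $0.951<D<0.9511$, we obtain $0.9497<D/\Gamma<0.9652$. Squaring and integrating yields the bounds on $p_2$.
\end{proof}

\section{Conclusion and questions}\label{sec:questions}

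With probability close to one, the fibering of a random group of deficiency one is decided by bounded pieces of the relators near their extreme points. For two generators we could estimate the resulting constant, but for larger $n$ we only know that $0<p_n<1$.

\begin{question}
Does $p_n$ tend to $1$ as $n\to\infty$?
\end{question}

By Lemma~\ref{lem:D}, the determinant of $I-\Theta M$ does not depend on $\phi$. We did not determine the entries of $M$.

\begin{question}
Is there a closed formula for $P_2(\phi)$ or for $p_2$?
\end{question}

Finally, the proof of Theorem~\ref{thm2} uses only two moments and gives no rate of convergence.

\begin{question}
For relators in the commutator subgroup, how fast does the probability of not fibering tend to zero?
\end{question}

\end{document}
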